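\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}

\title{Classifying equirestrictive patterns in graphs and in fillings of Ferrers diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Mier proved that $k$-crossings and $k$-nestings are \emph{equirestrictive}: for every left-right degree sequence, they are avoided by equally many graphs. We determine all identities of this kind for split graphs, with multiple edges allowed, and for perfect matchings. In both classes, two graphs are equirestrictive if and only if one is obtained from the other by exchanging outermost crossings and nestings of constant multiplicity. For fillings of Ferrers diagrams with prescribed row and column sums, we obtain the complete list of equirestrictive pairs of nonnegative integer matrices.
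\end{abstract}


\section{Introduction}\label{sec:intro}

The graphs in this paper have vertex set $[n]$ for some $n\geq 0$. They may have multiple edges, and they have no loops. A graph $G$ \emph{contains} a graph $H$ if some order-preserving injection sends each edge of $H$ to an edge of $G$ of at least the same multiplicity; otherwise $G$ \emph{avoids} $H$. The \emph{$k$-crossing} is the graph on $[2k]$ with edges $\{i,k+i\}$, and the \emph{$k$-nesting} is the one with edges $\{i,2k+1-i\}$, for $1\leq i\leq k$. The \emph{left-right degree sequence} of a graph lists how many edges go from each vertex to the left and how many to the right. Two graphs are \emph{equirestrictive} if, for each such sequence $D$, they are avoided by the same number of graphs with sequence $D$.

The main theorem of de Mier~\cite{demier} says that the $k$-crossing and the $k$-nesting are equirestrictive. It extends a result of Chen, Deng, Du, Stanley, and Yan~\cite{chen} on matchings and partitions, and it also follows from the growth diagrams of Krattenthaler~\cite{kratt}. In the language of fillings of Ferrers diagrams it is a statement about the identity and antiidentity matrices. Later generalizations, such as those of Rubey~\cite{rubey} and of Jel\'inek and Karpilovskij~\cite{jk}, keep these two patterns and enlarge the class of shapes. Our purpose is to find out for which patterns the theorem holds.

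De Mier studies this question for split graphs, which are the graphs that correspond to matrices. Following Backelin, West, and Xin~\cite{bwx}, she shows that a common split graph can be placed in the middle of the crossing and of the nesting, and she remarks that no other equirestrictive pairs are known. She also asks about one further candidate, the pair of permutation matrices of order three that Stankova and West~\cite{sw} proved to be shape-Wilf-equivalent. That pair is ruled out by computations of Guo, Krattenthaler, and Zhang~\cite[Section~3]{gkz}.

We settle the question for all matrices with nonnegative integer entries (Theorem~\ref{thm:matrices}), and hence for split graphs. We also settle it for all perfect matchings, split or not (Theorem~\ref{thm:graphs}). The answer has two parts. First, de Mier's identity remains true if all edges of the crossing and of the nesting are given the same multiplicity, and if arbitrary graphs are placed before them, in their middle, and after them. This is a short deduction from her theorem. Second, within the two classes there are no other identities. Most of the paper is spent on this second part.

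The idea is to replace counting by a random filling with independent geometric entries. One can then specialize the parameters so that all but a few rows have infinite entries, and therefore impose no condition. What is left is a small problem, whose solution shows how the chosen rows of the pattern are placed with respect to each other.

Section~\ref{sec:fillings} introduces random fillings and states the classification of matrices. Section~\ref{sec:degree} gives the results in terms of graphs. The converses are proved in Section~\ref{sec:proof} for matrices and in Section~\ref{sec:matchings} for matchings. The last section discusses what remains open.


\section{Fillings of diagrams}\label{sec:fillings}

A \emph{diagram} is a left-justified array of cells whose row lengths weakly decrease from top to bottom. A \emph{filling} $L$ of a diagram $T$ assigns an element of $\NN=\{0,1,2,\ldots\}$ to each cell. All matrices have entries in $\NN$. The filling $L$ \emph{contains} an $s\times t$ matrix $M$ if there are rows $r_1<\cdots<r_s$ and columns $d_1<\cdots<d_t$ such that $(r_s,d_t)\in T$ and $L(r_i,d_j)\geq M_{ij}$ for all $i,j$. Two matrices are \emph{equirestrictive} if, for every diagram and every choice of row and column sums, they are avoided by the same number of fillings. This relation is preserved by transposition.

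We write $I_k$ and $J_k$ for the identity and antiidentity matrices of order $k$, and $[M|A]$ for the block diagonal matrix with $M$ as top-left block and $A$ as bottom-right block. The matrix $A$ may have no rows or no columns. The only outside result that we use is the following form of de Mier's theorem~\cite[Theorem~3.5]{demier}.

\begin{thm}\label{thm:demier}
For all $k\geq 1$, the matrices $I_k$ and $J_k$ are equirestrictive.
\end{thm}

Give each row $i$ of $T$ a parameter $x_i\in[0,1]$ and each column $j$ a parameter $y_j\in[0,1]$. The \emph{random filling} of $T$ has independent entries with
$$\Pr(L(i,j)\geq m)=(x_iy_j)^m \qquad (m\geq 1).$$
If $x_iy_j=1$ the entry is $\infty$. These weights are familiar from last passage percolation; see for instance~\cite{johansson}. Let $P_M(T;x,y)$ be the probability that the random filling contains $M$. By inclusion-exclusion over the possible occurrences, it is a polynomial in the parameters.

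\begin{lemma}\label{lem:random}
The matrices $M$ and $N$ are equirestrictive if and only if $P_M(T;x,y)=P_N(T;x,y)$ for every diagram $T$. In that case they have the same size, the same row sums, and the same column sums.
\end{lemma}

\begin{proof}
If all parameters are less than $1$, a filling with row sums $\rho$ and column sums $\gamma$ has probability $x^\rho y^\gamma\prod_{(i,j)\in T}(1-x_iy_j)$. So $(1-P_M)/\prod(1-x_iy_j)$ is the generating function of the fillings that avoid $M$, counted by row and column sums. This proves the first assertion. The smallest diagram with $P_M\neq0$ is the rectangle of the size of $M$, and there $P_M$ is the monomial that records the row and column sums of $M$.
\end{proof}

The second half of the next proof is the argument of~\cite[Proposition~2.3]{bwx} and~\cite[Proposition~4.1]{demier}. We repeat it because our matrices are more general.

\begin{prop}\label{prop:thick}
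For all $c,k\geq1$ and every matrix $A$, the matrices $[cI_k|A]$ and $[cJ_k|A]$ are equirestrictive.
\end{prop}

\begin{proof}
A filling $L$ contains $cM$ if and only if $\lfloor L/c\rfloor$ contains $M$. If $L$ is random, then $\lfloor L/c\rfloor$ is the random filling with parameters $x_i^c,y_j^c$. So $cI_k$ and $cJ_k$ are equirestrictive by Theorem~\ref{thm:demier} and Lemma~\ref{lem:random}.

Let $A$ have size $s\times t$, and let $L$ be a filling of $T$. Call a cell $(r_0,d_0)$ \emph{white} if there are rows $r_0<r_1<\cdots<r_s$ and columns $d_0<d_1<\cdots<d_t$ with $(r_s,d_t)\in T$ and $L(r_i,d_j)\geq A_{ij}$ for $i,j\geq1$. The white cells form a diagram $T'$, and $L$ contains $[M|A]$ if and only if its restriction to $T'$ contains $M$.

If the occurrence of $A$ that makes a cell white uses another white cell, we can replace it by an occurrence lying below and to the right of that cell. Hence every white cell has a witness outside $T'$. Also, no cell below and to the right of a nonwhite cell is white. It follows that changing the entries on $T'$ does not change $T'$. Now fix the row and column sums, the diagram $T'$, and the entries outside $T'$. This prescribes the row and column sums on $T'$, where the first paragraph applies.
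\end{proof}

Let $M$ be a nonzero matrix. Its \emph{core} is what remains after deleting the zero rows above the first nonzero row and the zero columns to the left of the first nonzero column. If the core is $[cJ_k|A]$ with $c\geq 1$ and $k\geq2$, then $c$ and $k$ are determined by its first row, and we define the \emph{reduced form} of $M$ by replacing this block $cJ_k$ with $cI_k$. In all other cases $M$ is its own reduced form.

\begin{thm}\label{thm:matrices}
Two nonzero matrices with nonnegative integer entries are equirestrictive if and only if they have the same reduced form.
\end{thm}

Thus, up to initial zero rows and columns, the only pairs of distinct equirestrictive matrices are
$$[cJ_k|A]\quad\mbox{and}\quad[cJ_a|cI_{k-a}|A],\qquad 1\leq a<k.$$
For instance, the matrices $[M|A]$ and $[N|A]$ built from the Stankova--West pair
$$M=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
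N=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}$$
are not equirestrictive for any $A$, although they are shape-Wilf-equivalent for every permutation matrix $A$.


\section{Graphs with a prescribed degree sequence}\label{sec:degree}

A vertex is \emph{opening} if it has edges and all of them go to the right, and \emph{closing} if it has edges and all of them go to the left. We call a graph \emph{split} if it consists of some opening vertices followed by some closing vertices. A \emph{perfect matching} is a graph in which every vertex has degree one.

Let $F_1,F_2,F_3$ be any graphs, possibly without vertices, and let $c,k\geq1$. Place from left to right
$$F_1,\qquad k\mbox{ new vertices},\qquad F_2,\qquad k\mbox{ new vertices},\qquad F_3,$$
and put on the $2k$ new vertices a $k$-crossing with all edges of multiplicity $c$. If $k\geq2$, we say that the resulting graph has an \emph{outer crossing}. An \emph{exchange} consists of replacing this crossing by a $k$-nesting with edges of multiplicity $c$ on the same vertices, or of the reverse operation. Our main result is the following.

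\begin{thm}\label{thm:graphs}
\begin{itemize}
\item[(i)] Any two graphs related by a sequence of exchanges are equirestrictive.
\item[(ii)] Let $H$ be a split graph or a perfect matching. Then every graph that is equirestrictive with $H$ is related to $H$ by a sequence of exchanges.
\end{itemize}
\end{thm}

De Mier's theorem is the case of (i) in which $c=1$ and the $F_i$ have no vertices. Her Corollary~3.8 is the case in which only $F_2$ has vertices, $F_2$ is split, and $c=1$. Part (ii) shows in particular that her list of graphs equirestrictive with a crossing is complete.

\begin{cor}
Exactly $k$ graphs are equirestrictive with the $k$-crossing. They consist of an $a$-crossing with a $(k-a)$-nesting in its middle, for $1\leq a\leq k$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}.(i)]
It suffices to treat one exchange. Let $G$ be a graph on $[n]$ that contains $F_1$ and $F_3$; all other graphs avoid both patterns. Let $p\geq0$ be the least integer such that the graph induced on $[1,p]$ contains $F_1$. Let $p'\leq n+1$ be the greatest integer such that the graph induced on $[p',n]$ contains $F_3$. Call a pair $\{i,j\}$ \emph{white} if $p<i<j<p'$ and the graph induced on $[i+1,j-1]$ contains $F_2$.

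The white pairs form a diagram, with columns indexed by $i=p+1,p+2,\ldots$ and rows by $j=p'-1,p'-2,\ldots$, and their multiplicities form a filling of it. The graph $G$ contains the pattern with the crossing if and only if this filling contains $cJ_k$. It contains the pattern with the nesting if and only if the filling contains $cI_k$.

Changing the multiplicities of the white pairs does not affect $p$ or $p'$. As in Proposition~\ref{prop:thick}, it does not affect the set of white pairs either. Fix this set, the multiplicities of all other pairs, and the left-right degree sequence. This prescribes the row and column sums of the filling, and Proposition~\ref{prop:thick} applies.
\end{proof}

We next reduce part (ii) to the results of the following two sections. Let $H$ and $H'$ be equirestrictive. Some graph with the degree sequence of $H$ contains $H'$, and conversely. So $H$ and $H'$ have the same numbers of vertices and of edges, and therefore the same left-right degree sequence. In particular, if $H$ is split or is a perfect matching, so is $H'$. Replacing an outer crossing by a nesting decreases the number of pairs of crossing edges. By part (i) we may therefore assume that neither $H$ nor $H'$ has an outer crossing, and we have to show that $H=H'$.

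For perfect matchings this is Proposition~\ref{prop:matchings}. For split graphs we use the correspondence of~\cite[Section~3]{demier}. The matrix of a split graph records its edge multiplicities, with the opening vertices from left to right as columns and the closing vertices from right to left as rows. Given a diagram, take one vertex for each column and for each row, in these same orders, so that a column precedes a row exactly when they meet in the diagram. The fillings with given row and column sums then correspond to the graphs with a given left-right degree sequence. Such a graph contains a split graph if and only if the filling contains its matrix. Hence the matrices of $H$ and $H'$ are equirestrictive. Each is its own reduced form, so they are equal by Theorem~\ref{thm:matrices}.


\section{Proof of Theorem~\ref{thm:matrices}}\label{sec:proof}

The proof has two stages. Lemmas~\ref{lem:rows}--\ref{lem:series} describe quantities that are shared by equirestrictive matrices. We then evaluate these quantities at the first column where two such matrices differ, and find that one of the matrices begins with an antidiagonal block.

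We write $M_i$ for row $i$ of $M$. For a vector $w$, we write $w(k)$ for its $k$-th entry and $|w|$ for the sum of its entries. We say that $w$ \emph{ends at} $j$ if $w(j)$ is its last nonzero entry. Vectors are padded with zeros on the right and compared entrywise. The symbols $\vee$ and $\wedge$ denote the entrywise maximum and minimum, and $e_k$ is the $k$-th unit vector. Finally,
$$w^{(k)}=(w(1),\ldots,w(k-1),0,w(k),w(k+1),\ldots).$$
Note that $w^{(k)}\geq w$ if and only if $w^{(k)}=w$, that is, if and only if $w$ vanishes from position $k$ on. A \emph{run} of a matrix is a maximal interval of rows with the same sum.

\begin{lemma}\label{lem:rows}
Let $M$ and $N$ be equirestrictive. Within each run, the rows of $N$ are a permutation of the rows of $M$. Moreover, the columns of $N$ are a permutation of the columns of $M$.
\end{lemma}

\begin{proof}
Let the matrices have size $s\times t$, row sums $\alpha$ and column sums $\beta$. In the random filling of the $(s+1)\times t$ rectangle, let $O_i$ be the event that $M$ occurs in the rows other than $i$. The indices $i$ for which $O_i$ holds form an interval. Hence
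\begin{equation}\label{eq:interval}
P_M=\sum_{i=1}^{s+1}\Pr(O_i)-\sum_{i=1}^{s}\Pr(O_i\cap O_{i+1}).
\end{equation}
The first sum depends only on $\alpha$ and $\beta$, while
$$\Pr(O_i\cap O_{i+1})=x^{(\alpha_1,\ldots,\alpha_i,\alpha_i,\ldots,\alpha_s)}\,y^{\beta+M_i}.$$
Two indices give the same monomial in $x$ exactly when they lie in the same run. This proves the first assertion, and the second follows by transposition.
\end{proof}

We will often use two consequences of the second assertion. Each row $N_i$ is a rearrangement of $M_i$. Also, two rows of $N$ are equal, or have disjoint supports, if and only if the same is true in $M$.

A \emph{probe} is a list of vectors $w_1,\ldots,w_n,v_2,\ldots,v_n$ in $\NN^t$, with $n\geq2$. Its \emph{columns} are those of the matrix with rows $w_1,\ldots,w_n$. Let $X_1,\ldots,X_n$ be random sequences with independent entries, where $\Pr(X_l(k)\geq m)=z_l^m$ and $0<z_l<1$. We consider the following events.
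\begin{itemize}
\item[$\cA$:] There is $p\in[n]$ such that $X_l\geq w_l$ for all $l<p$ and $X_l\geq v_l$ for all $l>p$.
\item[$\cB_q$:] There are $d_1<\cdots<d_t\leq t+q$ such that $X_l(d_k)\geq w_l(k)$ for all $l$ and $k$.
\end{itemize}
Put $\Phi_q=\Pr(\cA\cap\cB_q)$ for $q\geq0$, and $\theta_k=\prod_l z_l^{w_l(k)}$ for $k\in[t]$.

\begin{lemma}\label{lem:marginals}
The probability of $\cA$ depends only on the numbers $|w_l|$ and $|v_l|$. The probability of $\cB_q$ depends only on $q$ and on the multiset of columns of the probe.
\end{lemma}

\begin{proof}
If $X_l\geq w_l$ for all $l$, then $\cA$ holds. Otherwise, let $p$ be the first index at which this inequality fails. Then $\cA$ holds if and only if $X_l\geq v_l$ for all $l>p$. So
$$\Pr(\cA)=\prod_l z_l^{|w_l|}+\sum_{p=1}^n\bigl(1-z_p^{|w_p|}\bigr)\prod_{l<p}z_l^{|w_l|}\prod_{l>p}z_l^{|v_l|}.$$
To decide $\cB_q$, choose $d_1,d_2,\ldots$ greedily, each as small as possible, and put $d_0=0$. The differences $d_k-d_{k-1}$ are independent geometric waiting times with success probabilities $\theta_k$. The distribution of their sum does not depend on their order.
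\end{proof}

The \emph{probe of $M$ on rows} $i_1<\cdots<i_n$ is given by $w_l=M_{i_l}$ and $v_l=M_{i_l-1}$.

\begin{lemma}\label{lem:probe}
If $M$ and $N$ are equirestrictive, their probes on the same rows have the same $\Phi_q$ for all $q\geq0$.
\end{lemma}

\begin{proof}
Take the diagram with $s$ rows of length $t+q$ followed by one row of length $t$. Give row $i_l$ the parameter $z_l$ and call its entries $X_l$. Set all other row and column parameters to $1$, so that the other rows have infinite entries.

An occurrence of $M$ lies in the first $s$ rows or in the first $t$ columns. There is one of the first kind exactly when $\cB_q$ holds. One of the second kind omits a single row. Omitting row $i_p$ gives exactly the condition for $p$ in the definition of $\cA$, and omitting any other row gives a condition that implies one of these. So $P_M=\Pr(\cA\cup\cB_q)$. By Lemmas~\ref{lem:rows} and~\ref{lem:marginals}, $\Pr(\cA)$ and $\Pr(\cB_q)$ are the same for $M$ and $N$, and hence so is $\Phi_q$.
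\end{proof}

The event $\cB_1$ says that for some $k\in[t+1]$ we have $X_l\geq w_l^{(k)}$ for all $l$. In computing $\Phi_1$ we may truncate each $X_l$ to length $t+1$. A given value of $X_l$ then has probability $z_l^{|X_l|}(1-z_l)^{t+1}$, and $\cB_1$ forces $|X_l|\geq|w_l|$. Therefore
\begin{equation}\label{eq:lowest}
\bigl[z_l^{|w_l|}\bigr]\,\Phi_1=\sum_{\xi}\Pr(\cA\cap\cB_1\mid X_l=\xi),
\end{equation}
where $\xi$ runs over the distinct vectors of the form $w_l^{(k)}$.

Call a column $k$ of a probe \emph{good} if it is nonzero and the values $X_l=w_l^{(k)}$, $l\in[n]$, satisfy $\cA$.

\begin{lemma}\label{lem:good}
The coefficient of $\prod_l z_l^{|w_l|}$ in $\Phi_1$ is one more than the number of good columns.
\end{lemma}

\begin{proof}
By the same reasoning, this coefficient counts the distinct tuples $(w_1^{(k)},\ldots,w_n^{(k)})$ that satisfy $\cA$. There is one tuple for each nonzero column $k$ and one for $k=t+1$. The last one satisfies $\cA$ with $p=n$.
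\end{proof}

For a probe with $n=2$ we write $u,w,v$ for $w_1,w_2,v_2$. We also write $X,Y$ for $X_1,X_2$ and $x,z$ for $z_1,z_2$. Then $\cA$ is the event that $X\geq u$ or $Y\geq v$. A nonzero column $k$ is good if and only if $u^{(k)}=u$ or $w^{(k)}\geq v$.

For such a probe, a \emph{$j$-triple} is a triple $(m,X,Y)$ with $j\leq m\leq t$ and $X,Y\in\NN^t$ such that
\begin{itemize}
\item $X\geq u$ or $Y\geq v$;
\item there are $d_1<\cdots<d_m\leq t$ with $X(d_k)\geq u(k)$ and $Y(d_k)\geq w(k)$ for all $k\leq m$.
\end{itemize}
Its \emph{weight} is $x^{|X|-u(m)}z^{|Y|-w(m)}$. The second condition gives
\begin{equation}\label{eq:bounds}
|X|-u(m)\geq\sum_{k<m}u(k),\qquad |Y|-w(m)\geq\sum_{k<m}w(k).
\end{equation}

\begin{lemma}\label{lem:series}
Let $M$ and $N$ be equirestrictive and agree in their first $j-1$ columns. Then their probes on the same two rows have equally many $j$-triples of each weight.
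\end{lemma}

\begin{proof}
Let $V$ be the number of the greedy positions $d_k$ that are at most $t$. Both $V$ and $\cA$ are determined by the first $t$ entries of $X$ and $Y$. After position $t$ the search for the remaining columns starts afresh. Put $\omega=(1-\zeta)/\zeta$. A waiting time with success probability $\theta$ has generating function $\theta\zeta/(1-(1-\theta)\zeta)=(1+\omega/\theta)^{-1}$, so
$$(1-\zeta)\sum_{q\geq0}\Phi_q\zeta^q=\sum_{m=0}^t\Pr(\cA,\,V=m)\prod_{k>m}(1+\omega/\theta_k)^{-1}.$$
Multiply by $\prod_{k=1}^t(1+\omega/\theta_k)$, which is the same for both probes. By Lemma~\ref{lem:probe}, the two probes share the polynomial
$$\sum_{m=0}^t\Pr(\cA,\,V=m)\prod_{k\leq m}\Bigl(1+\frac{\omega}{\theta_k}\Bigr)
=\Pr(\cA)+\omega\sum_{m=1}^t\frac{\Pr(\cA,\,V\geq m)}{\theta_m}\prod_{k<m}\Bigl(1+\frac{\omega}{\theta_k}\Bigr).$$
They also share the polynomial $\prod_{k<j}(1+\omega/\theta_k)$. Divide the last sum by it. The terms with $m<j$ form the remainder, and the value of the quotient at $\omega=0$ is
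$$\sum_{m\geq j}\Pr(\cA,\,V\geq m)/\theta_m.$$
This is $(1-x)^t(1-z)^t$ times the sum of the weights of all $j$-triples.
\end{proof}

We come to the second stage. In the next three statements, $M$ and $N$ are distinct equirestrictive matrices, $j$ is the first column in which they differ, and $a$ is the first row in which that column differs. We name the matrices so that
$$c:=M_{aj}>N_{aj},$$
and we put $\alpha=|M_a|$. Vectors taken from $N$ are marked with a prime.

\begin{lemma}\label{lem:ends}
The row $M_a$ ends at $j$. Moreover, if $b>a$ lies in the run of $a$ and $N_{bj}>0$, then $N_b$ ends at $j$.
\end{lemma}

\begin{proof}
Take such a $b$ and consider the probes on rows $a,b$. All of $u,v,w,u',v',w'$ have sum $\alpha$. Put $U=\sum_{k<j}u(k)$ and $W=\sum_{k<j}w(k)$; these numbers are the same for $u'$ and $w'$.

For $M$, the choice $m=j$, $X=u$, $Y=(w(1),\ldots,w(j),0,\ldots,0)$ is a $j$-triple of weight $x^{\alpha-c}z^W$. By Lemma~\ref{lem:series} there is a $j$-triple $(m,X,Y)$ of this weight for $N$. Since $w'(j)>0$, inequality~\eqref{eq:bounds} forces $m=j$. Then $|X|=\alpha-c+u'(j)<\alpha$, so $X\not\geq u'$, and hence $Y\geq v'$. This gives $\alpha\leq|Y|=W+w'(j)$, which means that $w'=N_b$ ends at $j$.

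By Lemma~\ref{lem:rows}, column $j$ has the same sum over the run in $M$ and in $N$. So there is $b>a$ in the run with $N_{bj}>M_{bj}$, and we now use this $b$. In the triple just found, decrease $X$ so that it has the entries $u'(1),\ldots,u'(j)$ at $d_1,\ldots,d_j$ and zeros elsewhere. Since $Y\geq v'$, the result is still a $j$-triple for $N$, and its weight is $x^Uz^W$. Hence $M$ also has a $j$-triple $(m,X,Y)$ of weight $x^Uz^W$. Since $u(j)>0$, again $m=j$. Now $|Y|=W+w(j)<W+w'(j)=\alpha$, so $Y\not\geq v$, and hence $X\geq u$. This gives $\alpha\leq|X|=U+u(j)$, so $u=M_a$ ends at $j$.
\end{proof}

\begin{lemma}\label{lem:single}
There are a row $b>a$ and columns $g,h$ with $h\notin\{g,g+1\}$ such that
$$M_a=N_b=ce_j,\qquad N_{b-1}=ce_{j+1},\qquad M_b=ce_g,\qquad M_{b-1}=ce_h.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends} we can write $M_a=f+ce_j$, where $f$ is supported on the first $j-1$ columns. A row above $a$ has the same sum and the same first $j$ entries in both matrices. So it equals $M_a$ in one matrix if and only if it does in the other. As $N_a\neq M_a$, Lemma~\ref{lem:rows} gives a row $b>a$ in the run of $a$ with $N_b=M_a$. Take the least such $b$, and consider the probes on rows $a,b$.

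Corresponding rows are rearrangements of each other that agree before column $j$. Hence
$$u=w'=f+ce_j,\qquad w=f+ce_g,\qquad u'=f+ce_{g'}$$
for some $g,g'\geq j$. Here $g'>j$ because $u'\neq u$, and $g>j$ because $u'\neq w'$ implies $u\neq w$.

Column $g$ is good for $M$, so by Lemmas~\ref{lem:probe} and~\ref{lem:good} some column $k_0$ is good for $N$. The last nonzero column for $N$ is $g'$, so $u'^{(k_0)}\neq u'$. Therefore $w'^{(k_0)}\geq v'$, and equality holds because both vectors have sum $\alpha$. We have $v'\neq w'$ by the choice of $b$, so $k_0\leq j$. Thus $v'$ ends at $j+1$, with entry $c$. Also $v'(j)=0$: this is clear if $b-1=a$, and otherwise it follows from Lemma~\ref{lem:ends}. Consequently $v$ agrees with $v'$ before column $j$, and has exactly one further nonzero entry, equal to $c$, in a column $h\geq j$. It remains to show that $f=0$ and $h\notin\{g,g+1\}$.

Let $K$ be the support of $u$. We first compute the coefficient of $x^\alpha$ in $\Phi_1$ from~\eqref{eq:lowest}. For $M$, the value $X=u^{(k)}$ with $k\in K$ requires $Y\geq v\vee w^{(k)}$. The value $X=u$ requires $Y\geq w$ or $Y\geq w^{(g)}$. So the coefficient is
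$$\sum_{k\in K}z^{|v\vee w^{(k)}|}+2z^\alpha-z^{\alpha+c}.$$
For $N$, the value $X=u'^{(k)}$ with $k\in K\setminus\{j\}$ requires $Y\geq v'\vee w'^{(k)}$. The value $X=u'^{(j)}$ requires $Y\geq v'\vee w'^{(j)}$ or $Y\geq v'\vee w'$, and the second alternative implies the first because $v'(j+1)=c$. The value $X=u'$ requires $Y\geq w'$. So the coefficient is
$$\sum_{k\in K}z^{|v'\vee w'^{(k)}|}+z^\alpha.$$
Equate the derivatives of these two polynomials at $z=1$. This yields
$$\sum_{k\in K}\bigl(|v'\wedge w'^{(k)}|-|v\wedge w^{(k)}|\bigr)=c.$$
In each summand the contributions of the first $j-1$ columns cancel, and we are left with
\begin{equation}\label{eq:sum}
\sum_{k\in K}\bigl(c-\min\{c,w^{(k)}(h)\}\bigr)=c.
\end{equation}
If $h=g+1$, every summand is zero. So $h\neq g+1$. The summand for $k=j$ is then $c$, and the others must vanish.

Suppose that $f\neq0$. For $k\in K\setminus\{j\}$ we get $w^{(k)}(h)\geq c$ from~\eqref{eq:sum}. This is possible only if $h=j$ and $f(j-1)\geq c$. Since $v'(j)=0$, it follows that $k_0=j$. Hence $v'=f+ce_{j+1}$ and $v=f+ce_j$.

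Now compute the coefficient of $z^\alpha$ in $\Phi_1$ from~\eqref{eq:lowest}. For $M$, the values $Y=w$ and $Y=w^{(g)}$ contribute $x^\alpha$ each, and $Y=w^{(k)}$ with $k\in K\setminus\{j\}$ contributes $x^{|u\vee u^{(k)}|}$. For $N$, the values $Y=w'$ and $Y=w'^{(j)}=v'$ contribute $x^\alpha$ each, and $Y=w'^{(k)}$ with $k\in K\setminus\{j\}$ contributes $x^{|u'\vee u'^{(k)}|}$. But for each of these $k$ we have
$$|u\wedge u^{(k)}|=|u'\wedge u'^{(k)}|+c,$$
the difference coming from column $j$. So the two coefficients are different, contrary to Lemma~\ref{lem:probe}.

Thus $f=0$. Finally, $h\neq g$ because $v'\neq w'$ implies $v\neq w$.
\end{proof}

\begin{prop}\label{prop:antidiagonal}
Suppose in addition that the first row of $M$ is nonzero. Then there are $b>a$ and $0<c_1\leq\cdots\leq c_b$ such that
$$N_l=c_le_{j+b-l}\quad(1\leq l\leq b),\qquad M_l=c_le_{j+a-l}\quad(1\leq l\leq a).$$
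\end{prop}

\begin{proof}
Take $b,g,h$ from Lemma~\ref{lem:single}. We compare the numbers of good columns for three kinds of probes.

First consider the probes on rows $l,b$, where $l<b$ and $M_l\neq0$. For $M$ the inequality $w^{(k)}\geq v$ never holds, since $h\notin\{g,g+1\}$. So the only column that can be good is $g$, and it is good exactly when $M_l$ ends before $g$. For $N$ every nonzero column $k\leq j$ is good, and $j$ is one of them. Hence $M_l$ ends before $g$, and $N_l$ vanishes before column $j$.

Next consider the probes on rows $1,2,\ldots,b$. By what we have just shown, column $g$ is good for $M$, with $p=b$. So some column $k$ is good for $N$, with some $p$, and $k\geq j$. If $k>j$, then $N_b^{(k)}=N_b\not\geq N_{b-1}$, so $p=b$. This gives $N_l^{(k)}=N_l$ for all $l\leq b$, which is impossible for a nonzero column. Hence $k=j$, and $N_l^{(k)}$ is $N_l$ shifted one place to the right for every $l\leq b$. As $N_1\neq0$, we have $N_1^{(j)}\not\geq N_1$, so $p=1$. Therefore $N_l^{(j)}\geq N_{l-1}$ for $2\leq l\leq b$. Starting from $N_b=ce_j$, this gives the stated form of $N_1,\ldots,N_b$.

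It follows that $M_l=c_le_{m_l}$ for $l\leq b$, where the $m_l$ are distinct, all are at least $j$, and $m_a=j$. Suppose that $2\leq l\leq a$ and that $m_a,m_{a-1},\ldots,m_l$ are $j,j+1,\ldots,j+a-l$. Then $m_{l-1}>m_l$. Consider the probes on rows $l-1,l$. Column $j+b-l$ is good for $N$, so $M$ has a good column $k$. As $k\leq m_{l-1}$, we must have $M_l^{(k)}\geq M_{l-1}$, and hence $m_{l-1}=m_l+1$. Downward induction on $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Under either condition of the theorem, the two matrices have the same row and column sums. If the first row of $M$ is zero, a filling contains $M$ exactly when the filling without its first row contains $M$ without its first row. The same holds for columns. By Lemma~\ref{lem:random} we may therefore replace both matrices by their cores.

By Proposition~\ref{prop:thick}, each matrix is equirestrictive with its reduced form. So it suffices to show that if $M$ and $N$ are distinct equirestrictive cores, then one of them is $[cJ_b|A]$ with $b\geq2$.

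Proposition~\ref{prop:antidiagonal} shows that the first rows of $M$ and $N$ differ. Applied to the transposes, it shows that their first columns differ too, so $j=1$. With the matrices named as above, we thus have $M_{a1}>0$ and $N_{b1}>0$, and the first $b$ rows of $N$ are $c_le_{b+1-l}$ with $c_1\leq\cdots\leq c_b$.

The proposition for the transposes now says the following. The first column of each matrix has a single nonzero entry. In the matrix where this entry is lower, say in row $b^*$, each column $l\leq b^*$ has a single nonzero entry, which lies in row $b^*+1-l$, and these entries weakly increase with $l$. Since $a<b$, that matrix is $N$, and $b^*=b$. So the first $b$ columns of $N$ vanish below row $b$, and $c_b\leq\cdots\leq c_1$. Hence $N=[cJ_b|A]$, with $b>a\geq1$.
\end{proof}


\section{Proof of Theorem~\ref{thm:graphs} for matchings}\label{sec:matchings}

The following statement is all that remains to be proved.

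\begin{prop}\label{prop:matchings}
If $H$ and $H'$ are distinct equirestrictive perfect matchings, then one of them has an outer crossing.
\end{prop}

Let $[t]$ be the vertex set, and let $\pi(i)$ and $\pi'(i)$ be the partners of $i$ in $H$ and in $H'$. The two matchings have the same opening and closing vertices. In this section a \emph{run} is a maximal interval of opening vertices or of closing vertices.

We use the random graph in which the multiplicities are independent and that of $\{i,j\}$, for $i<j$, is at least $m$ with probability $(y_ix_j)^m$. As in Lemma~\ref{lem:random}, it contains $H$ and $H'$ with the same probability, for any number of vertices and any parameters in $[0,1]$. Reversing the order of the vertices preserves equirestrictiveness, so each statement below has a mirror image.

\begin{lemma}\label{lem:partners}
For every run $R$ we have $\pi(R)=\pi'(R)$.
\end{lemma}

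\begin{proof}
By symmetry we may assume that $R$ is closing. Add one more closing vertex to $R$. Set $x_i=0$ for the opening vertices and $y_i=0$ for the closing ones. An occurrence of $H$ must use all opening vertices in their own roles, so it omits one vertex of the enlarged run. Formula~\eqref{eq:interval} applies to these occurrences. Its first sum depends only on the degree sequence. Its second sum is $\sum_{b\in R}y_{\pi(b)}$ times a monomial that depends only on the degree sequence.
\end{proof}

In particular, $\pi(i)$ and $\pi'(i)$ always lie in the same run. So for closing vertices $a$ and $b$ we have $\pi(a)<b$ if and only if $\pi'(a)<b$.

Let $b_1>\cdots>b_n$ be closing vertices whose partners all lie to the left of $b_n$. The \emph{probe of $H$} on these vertices has $w_l=e_{\pi(b_l)}$. For $l\geq2$, it has $v_l=e_{\pi(b_l+1)}$ if $b_l+1$ is closing, and $v_l=0$ otherwise.

\begin{lemma}\label{lem:mprobe}
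The probes of $H$ and $H'$ on the same vertices have the same number of good columns.
\end{lemma}

\begin{proof}
Take the random graph on $[t+1]$ with $x_{b_l+1}=z_l$ and all other parameters equal to $1$. Let $X_l$ list the multiplicities of the edges going to the left from $b_l+1$. An occurrence of $H$ omits one vertex $k$.

If $k\leq b_n$, the requirement is that $X_l\geq w_l^{(k)}$ for all $l$. Since every $w_l$ ends before $b_n$, the union of these events is $\cB_1$. If $k=b_p+1$, then the vertex $b_l+1$ plays the role of $b_l$ for $l<p$ and its own role for $l>p$. The requirement is then the condition for $p$ in the definition of $\cA$. Any other $k>b_n$ gives a requirement that implies one of these. So $H$ occurs with probability $\Pr(\cA\cup\cB_1)$, and Lemmas~\ref{lem:marginals} and~\ref{lem:good} give the result.
\end{proof}

Write $\chi(\cdot)$ for the truth value, $0$ or $1$, of a statement. Suppose that $b$, $b+1$ and $a$ are closing, with $\pi(a)<b<a$. The number of good columns of the probe of $H$ on $a,b$ is
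\begin{equation}\label{eq:two}
\chi\bigl(\pi(b+1)=\pi(b)+1\bigr)+\chi\bigl(\pi(a)<\pi(b)\bigr).
\end{equation}
Indeed, if the first term is $0$, only column $\pi(b)$ can be good, and it is good when $\pi(a)<\pi(b)$. If the first term is $1$, the good columns are the nonzero columns $k\leq\pi(b)$.

\begin{proof}[Proof of Proposition~\ref{prop:matchings}]
Choose a closing run $R$ on which $\pi$ and $\pi'$ differ. Let $b$ be its first vertex with $\pi(b)\neq\pi'(b)$, and let $r$ be its last vertex. Put $S=[b,r]$. By Lemma~\ref{lem:partners}, the set $K=\pi(S)$ equals $\pi'(S)$, and so $|S|\geq2$.

The ranks of $\pi(b)$ and $\pi'(b)$ in $K$ are different. So for some $a\in S\setminus\{b\}$ the second term of~\eqref{eq:two} differs between $H$ and $H'$. By Lemma~\ref{lem:mprobe} the first term differs as well; say it is $0$ for $H$ and $1$ for $H'$. Using~\eqref{eq:two} again, we obtain
\begin{equation}\label{eq:sides}
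\pi(a)<\pi(b)\ \mbox{ and }\ \pi'(a)>\pi'(b)\qquad\mbox{for all closing $a>b$ with $\pi(a)<b$.}
\end{equation}
In particular $\pi(b)=\max K$ and $\pi'(b)=\min K$.

Consider the probes on all vertices of $S$. Column $\max K$ is good for $H$, with $p=n$. So some column $k\in K$ is good for $H'$, with some $p$. If $k>\min K$, then $w_n'^{(k)}=w'_n\not\geq v'_n$. This forces $p=n$ and $w_l'^{(k)}=w'_l$ for all $l$, which is impossible. Hence $k=\min K$, all the vectors are shifted, and $p=1$. This says that $\pi'(a+1)=\pi'(a)+1$ for $b\leq a<r$. So $K$ is an interval, and $H'$ induces a $|S|$-crossing on $K\cup S$. We show that it is an outer crossing.

First, no edge of either matching joins a vertex to the left of $b$ with a vertex to the right of $r$. Otherwise, let $R^*$ be the run containing its right end. The set $\pi(R^*)=\pi'(R^*)$ is disjoint from $K$ and has an element smaller than $b$. By~\eqref{eq:sides}, that element is smaller than $\max K$ and larger than $\min K$, which is impossible since $K$ is an interval.

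Second, put $d=\max K$, and suppose that some $i<\min K$ has $\pi'(i)>d$. Then also $\pi(i)>d$. By the mirror image of~\eqref{eq:two}, the number
$$\chi\bigl(\pi(d-1)=\pi(d)-1\bigr)+\chi\bigl(\pi(i)>\pi(d)\bigr)$$
is the same for $H$ and $H'$. For $H'$ its first term is $1$. For $H$ we have $\pi(d)=b$ and $\pi(d-1)\in S$, while $\pi(i)<b$ by the previous paragraph. So both terms are $0$, a contradiction.

Thus $H'$ has no edge between any two of the three intervals that form the complement of $K\cup S$, as required.
\end{proof}


\section{Concluding remarks}\label{sec:comments}

The converse in Theorem~\ref{thm:matrices} uses only diagrams with at most two distinct row lengths. So two matrices that cannot be told apart on such diagrams are equirestrictive.

We have not classified the equirestrictive graphs that are neither split nor perfect matchings. Theorem~\ref{thm:graphs}.(i) applies to them, and we know of no pair that it fails to explain. One obstacle to a general converse is Lemma~\ref{lem:series}, which needs $\Phi_q$ for all $q$, whereas the construction of Lemma~\ref{lem:mprobe} provides only $\Phi_1$.

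Finally, our method depends on allowing arbitrary row and column sums, since this is what makes the entries of the random filling independent. It does not apply when all sums are equal to one. The corresponding classification problem for shape-Wilf-equivalence is stated in~\cite[Question~3.5]{vatter}, and the Stankova--West pair shows that its answer must be different.


\begin{thebibliography}{99}

\bibitem{bwx} J.~Backelin, J.~West, and G.~Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{chen} W.~Y.~C.~Chen, E.~Y.~P.~Deng, R.~R.~X.~Du, R.~P.~Stanley, and C.~H.~Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{gkz} T.~Guo, C.~Krattenthaler, and Y.~Zhang, On (shape-)Wilf-equivalence for words, arXiv:1802.09856.

\bibitem{jk} V.~Jel\'inek and M.~Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22:2 (2021), \#8.

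\bibitem{johansson} K.~Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} 209 (2000), 437--476.

\bibitem{kratt} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{demier} A.~de~Mier, $k$-noncrossing and $k$-nonnesting graphs and fillings of Ferrers diagrams, \emph{Combinatorica} 27 (2007), 699--720; arXiv:math/0602195.

\bibitem{rubey} M.~Rubey, Increasing and decreasing sequences in fillings of moon polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87.

\bibitem{sw} Z.~Stankova and J.~West, A new class of Wilf-equivalent permutations, \emph{J. Algebraic Combin.} 15 (2002), 271--290.

\bibitem{vatter} V.~Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, arXiv:2602.16355.

\end{thebibliography}

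\end{document}
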